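# A short proof of a power lower bound for simple zeros of modular $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booker, Milinovich and Ng proved that every holomorphic newform has a Dirichlet twist whose $L$-function has $\Omega(T^{1/6-\varepsilon})$ simple zeros up to height $T$. We give a short proof, which also doubles the exponent. An algebraic identity writes an explicit cusp form as a combination of sums over simple zeros. Plancherel's theorem then shows that these sums must have many terms.

## 1. Results

Let $f=\sum a(n)e(nz)$ be a normalized newform of weight $k\ge1$, level $N$ and character $\xi$. Let $N_f(T)$ count the simple zeros of its completed $L$-function with imaginary part in $[-T,T]$.

### Previous work

Conrey and Ghosh [CG] proved $N_\Delta(T)=\Omega(T^{1/6-\varepsilon})$ for Ramanujan's $\Delta$. Booker [B] proved $N_f(T)\to\infty$ for every $f$. Using this, Booker, Milinovich and Ng proved their main theorem [BMN1, Theorem 1.1]:

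> There is a Dirichlet character $\chi$ such that $N_{f\otimes\chi}(T)=\Omega(T^{1/6-\varepsilon})$ for every $\varepsilon>0$.

Without twisting, de Faveri [dF] obtained $\Omega(T^{2/27-\varepsilon})$ in general and $\Omega(T^{1/5-\varepsilon})$ in level one. Pearce-Crump [PC] improved $2/27$ to $4/35$. Both build on the pole-detection method of [BMN1].

### What is new

**Theorem 1.** *There are infinitely many primes $p\equiv-1\pmod N$ with $a(p)^2\ne4\xi(p)p^{k-1}$. For any such $p$, any $\varepsilon>0$ and all sufficiently large $T$,*
$$N_f(T)+\sum_{\substack{\chi \bmod p\\ \chi\ne\chi_0}}N_{f\otimes\chi}(T)\ \ge\ T^{1/3-\varepsilon}.$$

The sum is finite, so a single character $\chi$ of conductor $1$ or $p$ satisfies $\limsup \log N_{f\otimes\chi}(T)/\log T\ge1/3$. This is [BMN1, Theorem 1.1] with $1/3$ in place of $1/6$. For $f=\Delta$ we may take $p=2$, which gives $N_\Delta(T)\ge T^{1/3-\varepsilon}$ for all large $T$.

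The proof, in §§2–5, uses the same subconvexity bound as [BMN1]. It dispenses with:

- Booker's theorem, or any prior knowledge that a simple zero exists;
- the continuation of Mellin transforms of sums over zeros [BMN1, Proposition 2.2 and Lemmas 2.4–2.7];
- non-vanishing on the edge of the critical strip;
- the case analysis of real parts and cancelling poles [BMN1, §4].

The second theorem of [BMN1] concerns $f$ itself, for odd $N$. It gives $N_f(T)\ge\log\log\log T$ for arbitrarily large $T$, with $\exp((\log T)^{1/3-\varepsilon})$ for CM and weight one forms. It also draws two conclusions from the hypothesis that $N_f(T)\ll 1+T^\varepsilon$ for all $\varepsilon$. For completeness, §6 deduces the following statement, which implies those bounds and shows that the hypothesis never holds.

**Theorem 2.** *For every newform $f$ and every $\delta<1/24$, we have $N_f(T)\neq O(T^\delta)$.*

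Theorem 2 is not new, and its exponent is smaller than those of [dF] and [PC].

### Credit

The series $L(\log L)''$ comes from [CG]. The idea that an Euler factor with distinct roots forces simple zeros is Booker's [B]. The treatment of twists follows Weil [W] and [BMN1]. Relation (7) below is a matrix version of relations used in [dF], and §6 follows de Faveri's strategy. The new steps are Propositions 5 and 6.

## 2. Notation and standard facts

Write $z=x+iy=|z|e^{i\theta}$ with $0<\theta<\pi$, and put $\omega=(-1)^k=\xi(-1)$. For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2^+(\mathbb Q)$ let
$$(u|M)(z)=(\det M)^{k/2}(cz+d)^{-k}u(Mz).$$
We extend this action linearly to the group ring. Positive scalar matrices act trivially. Put $\tau_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $W_N=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$, so that $W_N^2$ acts as $\omega$.

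A *cusp form* means a holomorphic cusp form $g$ of weight $k$ for some congruence subgroup. Then $g|M$ is again a cusp form, and $y^{k/2}g$ is bounded. We use the classical normalization
$$L(s,g)=\sum a_g(n)n^{-s},\qquad \Lambda(s,g)=(2\pi)^{-s}\Gamma(s)L(s,g),$$
and write $t=\operatorname{Im}s$. The critical line is $\operatorname{Re}s=k/2$. For a Fourier series $u$, the twist $u\otimes\chi$ multiplies the $n$th coefficient by $\chi(n)$. Implied constants may depend on all fixed data, and $\varepsilon$ may change from line to line.

**(A) Newforms** ([IK, Chapters 5 and 14], [AL]). If $h$ is a nonzero multiple of a newform of level $N$, then $h^*=h|W_N$ is a multiple of the newform with conjugate coefficients, and
$$\Lambda(s,h)=i^kN^{k/2-s}\Lambda(k-s,h^*).\tag{1}$$
The function $\Lambda(s,h)$ is entire of order one and is $\ll(1+|t|)^{O(1)}e^{-\pi|t|/2}$ in vertical strips. Its zeros satisfy $|\operatorname{Re}s-k/2|\le1/2$, and $O(\log(2+|t|))$ of them have ordinate in $[t,t+1]$.

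For $p\nmid N$ we have $\overline{a(p)}=\bar\xi(p)a(p)$. By Deligne and Deligne–Serre, the roots of $X^2-a(p)X+\xi(p)p^{k-1}$ have modulus $p^{(k-1)/2}$. For $p\mid N$ we have $|a(p)|\le p^{(k-1)/2}$.

If $p\nmid N$ and $\chi\ne\chi_0$ is a character mod $p$ with Gauss sum $G(\chi)$, then $f\otimes\chi$ is a newform of level $Np^2$, and
$$G(\bar\chi)\,(f\otimes\chi)|W_{Np^2}=\xi(p)\chi(-N)G(\chi)\,f^*\otimes\bar\chi.\tag{2}$$

**(B) Rankin's theorem** [R]. A nonzero cusp form $g$ on $\Gamma_1(N)$ satisfies $\sum_{n\le T}|a_g(n)|^2\sim C_gT^k$ with $C_g>0$.

**(C) The Weyl bound** [BMN2, Theorem 1.1]. Every newform $h$ satisfies $L(k/2+it,h)\ll(1+|t|)^{1/3+\varepsilon}$.

By newform theory, every cusp form $g$ is a finite linear combination of dilates $h(rz)$ of newforms, with $r\in\mathbb Q_{>0}$. So (C) and Stirling's formula give
$$\Lambda(k/2+it,g)\ll(1+|t|)^{k/2-1/6+\varepsilon}e^{-\pi|t|/2}.\tag{3}$$
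Also, since $|\theta-\pi/2|\le\pi/2-\sin\theta$,
$$|(-iz)^{-s}|\le|z|^{-\operatorname{Re}s}e^{(\pi/2-\sin\theta)|t|}.\tag{4}$$

The prime $p$ is supplied by an argument of Serre.

**Lemma 3.** *There are infinitely many primes $p\equiv-1\pmod N$ with $a(p)^2\ne4\xi(p)p^{k-1}$.*

*Proof.* By [DS, Théorème 6.7] there is a continuous representation $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(\overline{\mathbb F}_3)$ in which $\mathrm{Frob}_p$, for $p\nmid3N$, has characteristic polynomial $X^2-a(p)X+\xi(p)p^{k-1}$ modulo a prime above $3$. By Chebotarev's theorem, infinitely many $p$ have a Frobenius element that acts as complex conjugation both in this representation and on the $3N$th roots of unity.

For these primes $p\equiv-1\pmod{3N}$, and $\mathrm{Frob}_p$ maps to an involution of determinant $\xi(-1)(-1)^{k-1}=-1$. The polynomial therefore reduces to $X^2-1$, so its discriminant is nonzero. ∎

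## 3. Simple zeros measure a failure of modularity

Let $h$ be a nonzero multiple of a newform of level $N$. Define
$$D(s,h)=L(s,h)\,(\log L(s,h))''=\sum c_h(n)n^{-s},\qquad F_h(z)=\sum c_h(n)e(nz).$$
By (A), $c_h(n)\ll n^{(k-1)/2+\varepsilon}$.

The map $h\mapsto F_h$ commutes with scalar multiplication. It also commutes with twisting, since twisting Dirichlet series respects products and derivatives. Its failure to commute with $W_N$ is the *defect*
$$Z_h=F_h-F_{h^*}|W_N^{-1}.$$

Put $\Xi(s,h)=\Lambda(\log\Lambda)''=\Lambda''-\Lambda'^2/\Lambda$, where $\Lambda=\Lambda(s,h)$. This function also satisfies (1). It has a simple pole of residue $-\Lambda'(\rho,h)$ at each simple zero $\rho$ of $\Lambda$, and no other poles.

**Lemma 4.** *Uniformly in the upper half-plane,*
$$Z_h(z)=-\sum_{\rho}\Lambda'(\rho,h)(-iz)^{-\rho}+O\big(y^{-k/2}(\sin\theta)^{1/6-\varepsilon}\big).\tag{5}$$

*Proof.* The sum converges absolutely by (A) and (4). Let
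$$I_h(z)=\frac1{2\pi i}\int_{(k/2+1)}\Xi(s,h)(-iz)^{-s}\,ds.$$
Move the contour to $\operatorname{Re}s=k/2-1$, crossing at heights $t$ whose distance from all ordinates of zeros is $\gg1/\log|t|$. There $(\log\Lambda)''=-\sum_\rho(s-\rho)^{-2}$ is polynomially bounded, so the horizontal integrals tend to zero. By (1), the new vertical integral equals $I_{h^*}|W_N^{-1}$. Thus $I_h-I_{h^*}|W_N^{-1}$ is the main term of (5).

Next, $\Xi=(2\pi)^{-s}\Gamma(s)D+(\Gamma'/\Gamma)'\Lambda$. Mellin inversion gives
$$I_h(z)-F_h(z)=\frac1{2\pi i}\int_{(k/2)}(\Gamma'/\Gamma)'(s)\,\Lambda(s,h)(-iz)^{-s}\,ds.$$
By (3), (4) and $(\Gamma'/\Gamma)'(s)\ll1/|s|$, this is
$$\ll|z|^{-k/2}\int_{\mathbb R}(1+|t|)^{k/2-7/6+\varepsilon}e^{-|t|\sin\theta}\,dt\ll y^{-k/2}(\sin\theta)^{1/6-\varepsilon}.$$
The same bound holds for $(I_{h^*}-F_{h^*})|W_N^{-1}$, because $W_N$ preserves $\sin\theta$. ∎

## 4. A cusp form built from defects

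This section is pure algebra. Fix $p$ as in Lemma 3 and write $p+1=Nm$. Note that $\xi(p)=\omega$. Put
$$W=W_N,\qquad V=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad F=F_f,\qquad F^*=F_{f^*}.$$
Then $W_{Np^2}=WV^2$, and $VW$ acts as $WV^{-1}$. Sums over $\chi$ run over the non-principal characters mod $p$. Let
$$Y=\sum_\chi\chi(-1)G(\bar\chi)\,Z_{f\otimes\chi}.$$

**Proposition 5.** *The nonzero cusp form $f^*(z)-\omega p^kf^*(p^2z)$ is a finite linear combination of functions $Z_f|M$ and $Y|M$ with $M\in\mathrm{GL}_2^+(\mathbb Q)$.*

*Proof.* Write $u\equiv v$ if $u-v$ is such a combination. The slash action preserves this relation. By the definition of $Z_f$,
$$F|W\equiv F^*,\qquad F^*|W\equiv\omega F.$$
By the definition of $Y$, formula (2), and $Nm\equiv1\pmod p$,
$$\sum_\chi\chi(-1)G(\bar\chi)\,(F\otimes\chi)|WV^2\ \equiv\ \omega\sum_\chi\chi(m)G(\bar\chi)\,F^*\otimes\chi.\tag{6}$$
We also have the matrix identity
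$$\tau_{-1/p}WV^2=\begin{pmatrix}-Np&-1\\Np^2&0\end{pmatrix}=\frac pN\,W\tau_mW\tau_1W\tau_{m/p}.$$
Since $F$ and $F^*$ have period $1$, it gives
$$F|\tau_{-1/p}WV^2\equiv\omega F^*|\tau_{m/p}.\tag{7}$$
We now compare (6) with (7). Their difference comes from the principal character.

Slashing a Fourier series by $V$ multiplies its Dirichlet series by $X=p^{k/2-s}$. The Euler factor of $f$ at $p$ is $1/P(X)$, where
$$P(X)=1-bX+cX^2,\qquad b=a(p)p^{-k/2},\qquad c=\omega/p.$$
The Dirichlet series of $F\otimes\chi_0$ is $PL\,(\log PL)''=PD+PL\,(\log P)''$, with derivatives taken in $s$. Hence $F\otimes\chi_0=F|P(V)+U$, where $U$ is the Fourier series attached to $PL\,(\log P)''$. Computing $P^2(\log P)''$ gives
$$U|P(V)=(\log p)^2f|B(V),\qquad B(X)=-bX+4cX^2-bcX^3.$$

For $p\nmid j$ and every $n$,
$$(p-1)e(jn/p)=p-1-p\chi_0(n)+\sum_\chi\chi(jn)G(\bar\chi).$$
Put $Q(X)=p-1-pP(X)=-1+pbX-\omega X^2$. Then
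$$(p-1)F|\tau_{j/p}=F|Q(V)-pU+\sum_\chi\chi(j)G(\bar\chi)\,F\otimes\chi.\tag{8}$$
Since $\overline{a(p)}=\omega a(p)$, the same formulas hold for $f^*$, $F^*$ and the corresponding $U^*$, with $P,B,Q$ evaluated at $\omega V$.

Insert (8) into both sides of (7). The character sums cancel by (6). The terms involving $Q$ also cancel, because $X^2Q(1/X)=\omega Q(\omega X)$ gives
$$F|Q(V)WV^2\equiv F^*|V^2Q(V^{-1})=\omega F^*|Q(\omega V).$$
What remains is
$$U|WV^2\equiv\omega U^*.$$

Apply $P(V^{-1})P(\omega V)$ to both sides. The formulas for $U|P(V)$ and $U^*|P(\omega V)$ give $f^*|C(V)\equiv0$, where
$$C(X)=X^2B(1/X)P(\omega X)-\omega B(\omega X)P(1/X).$$
On expanding, the odd powers of $X$ cancel, leaving
$$C(X)=(4c-b^2)(1-1/p)(1-\omega X^2).$$
Our choice of $p$ says that $b^2\neq4c$. Therefore $f^*|(1-\omega V^2)\equiv0$. ∎

## 5. A defect with few zeros is nearly orthogonal to cusp forms

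Fix a smooth $\phi:\mathbb R\to[0,1]$ that is supported in $[1,4]$ and equals $1$ on $[2,3]$. For a fixed real $x_0$ and $T\ge4$, put
$$\langle u,g\rangle_T=\frac1T\int\phi(x-x_0)\phi(Ty)\,u(z)\overline{g(z)}\,y^k\,d\mu,\qquad d\mu=\frac{dx\,dy}{y^2}.$$

**Proposition 6.** *Let $Z=\sum\alpha_hZ_h$ be a finite linear combination of defects. Let $n_Z(T)$ count the poles of $\sum\alpha_h\Xi(s,h)$ with $|t|\le T$. Let $M\in\mathrm{GL}_2^+(\mathbb Q)$, and suppose that $[x_0+1,x_0+4]$ contains neither $M^{-1}0$ nor $M^{-1}\infty$. Then for every cusp form $g$,*
$$\langle Z|M,g\rangle_T\ll T^{-1/6+\varepsilon}\big(1+n_Z(T^{1+\varepsilon})\big)^{1/2}.$$

*Proof.* Substitute $z\mapsto M^{-1}z$, and rename the cusp form $g|M^{-1}$ as $g$. We must estimate $T^{-1}\int\Phi Z\bar g\,y^kd\mu$, where
$$\Phi(z)=\phi(\operatorname{Re}M^{-1}z-x_0)\,\phi\big(Ty\,|(M^{-1})'(z)|\big).$$
The support of $\Phi$ lies in a fixed compact subset of $\mathbb C$ that avoids $0$ and the pole of $M^{-1}$. On this support, $|z|\asymp1$ and $y\asymp\sin\theta\asymp1/T$.

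Write $z=e^{v+i\theta}$. Since $Ty=(T\sin\theta)e^v$, every $v$-derivative of $\Phi$ is bounded uniformly in $T$ and $\theta$. Also
$$T^{-1}d\mu=dv\,d\nu,\qquad d\nu=\frac{d\theta}{T\sin^2\theta},$$
and the set of relevant angles has $\nu$-measure $O(1)$.

By Lemma 4, at a cost of $O(T^{-1/6+\varepsilon})$ we may replace $Z$ by
$$S(z)=\sum_\rho r_\rho(-iz)^{-\rho}.$$
Here $\rho$ runs over the poles of $\sum\alpha_h\Xi(s,h)$, and $r_\rho$ is the residue. For fixed $\theta$, regard $S_\theta=\Phi\,y^{k/2}S$ and $g_\theta=y^{k/2}g$ as functions of $v$. With $\widehat u(t)=\int u(v)e^{itv}dv$, Plancherel's theorem gives
$$\frac1T\int\Phi S\bar g\,y^k\,d\mu\ \ll\ \int\|\widehat{S_\theta}\|_1\,\|\widehat{g_\theta}\|_\infty\,d\nu.\tag{9}$$
Three estimates finish the proof.

*(i) The transform of $g_\theta$ is uniformly small.* We have
$$\int_0^\infty g(re^{i\theta})\,r^{s}\,\frac{dr}r=(-ie^{i\theta})^{-s}\Lambda(s,g).$$
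This follows by termwise integration for large $\operatorname{Re}s$, and both sides are entire. Take $s=k/2+it$. By (3) and (4),
$$\widehat{g_\theta}(t)\ll(\sin\theta)^{k/2}(1+|t|)^{k/2-1/6+\varepsilon}e^{-|t|\sin\theta}\ll T^{-1/6+\varepsilon}.$$

*(ii) The mean square of $S_\theta$ is $O(T^\varepsilon)$.* For $y\asymp1/T$, Parseval's identity gives
$$\int_0^1y^k|F_h(x+iy)|^2dx=y^k\sum|c_h(n)|^2e^{-4\pi ny}\ll T^\varepsilon.$$
So $T^{-1}\int|F_h|^2y^kd\mu\ll T^\varepsilon$ over any region where $|z|\asymp1$ and $y\asymp1/T$. The maps $z\mapsto-1/(Nz)$ send such regions to regions of the same kind. The same bound therefore holds for $Z$, and by Lemma 4 for $S$. Hence
$$\int\|S_\theta\|_2^2\,d\nu\ll T^\varepsilon.$$

*(iii) The transform of $S_\theta$ is concentrated near the ordinates $\gamma=\operatorname{Im}\rho$.* The term of $S_\theta$ indexed by $\rho$ is a constant times $\Phi\,e^{(k/2-\rho)v}$. By (A) and (4), this constant is $\ll(1+|\gamma|)^{A}e^{-|\gamma|\sin\theta}$ for some fixed $A$. Repeated integration by parts gives, for every $J$,
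$$\widehat{S_\theta}(t)\ll_J\sum_\rho(1+|\gamma|)^Ae^{-|\gamma|\sin\theta}(1+|t-\gamma|)^{-J}.$$
Let $E$ be the union of the intervals $[\gamma-T^\varepsilon,\gamma+T^\varepsilon]$ with $|\gamma|\le T^{1+\varepsilon}$. Then $|E|\le2T^\varepsilon n_Z(T^{1+\varepsilon})$.

The integral of $|\widehat{S_\theta}|$ outside $E$ is $O(1)$. For the terms with $|\gamma|\le T^{1+\varepsilon}$, take $J$ large. For the others, use the exponential factor. On $E$ we apply Cauchy–Schwarz and Plancherel, obtaining
$$\|\widehat{S_\theta}\|_1\ll1+|E|^{1/2}\|S_\theta\|_2.$$

Insert (i) and (iii) into (9). Cauchy–Schwarz in $\theta$ and (ii) give the stated bound. ∎

**Proof of Theorem 1.** Let $g$ be the cusp form of Proposition 5. By Parseval's identity and (B), for all large $T$,
$$\langle g,g\rangle_T\gg T^{-k}\sum_{n\le T}|a_g(n)|^2\gg1.$$
Expand the first $g$ by Proposition 5. Only finitely many matrices occur, so for a large fixed $x_0$ Proposition 6 applies to every term. Thus
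$$1\ll T^{-1/6+\varepsilon}\big(1+N_f(T^{1+\varepsilon})+n_Y(T^{1+\varepsilon})\big)^{1/2}.$$
It follows that, for every $\varepsilon>0$ and all large $T$,
$$N_f(T)+n_Y(T)\ge T^{1/3-\varepsilon}.\tag{10}$$
Finally, $n_Y(T)\le\sum_\chi N_{f\otimes\chi}(T)$. ∎

**Remarks.**

1. If (C) holds for all newforms with exponent $1/2-\delta$, where $0<\delta\le 1/2$, the same proof gives $T^{2\delta-\varepsilon}$. The method of [BMN1] gives $T^{\delta-\varepsilon}$. In particular, the Lindelöf hypothesis yields the essentially optimal bound $T^{1-\varepsilon}$.

2. The preprint [PC, Theorem 1.1] proves $\int_0^T|L(k/2+it,h)|^6dt\ll T^{2+\varepsilon}$ for every newform $h$. This gives $\|\widehat{g_\theta}\|_6\ll T^{-1/6+\varepsilon}$. By Hölder's inequality, $\int_E|\widehat{S_\theta}\,\widehat{g_\theta}|\ll|E|^{1/3}\|S_\theta\|_2\|\widehat{g_\theta}\|_6$. With that input, the exponent in Theorem 1 becomes $1/2$.

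3. A remark in [BMN1], separate from its theorems, notes that the conductor of $\chi$ can be bounded polynomially in $N$. We do not prove such a bound for $p$.

## 6. The untwisted bound

This section is not needed for Theorem 1. To prove Theorem 2, suppose that $N_f(T)\ll T^\delta$ with $0<\delta<1/24$. We show that $n_Y(T)\le N_f(T)$, which contradicts (10).

By (1), the same hypothesis holds for $f^*$. The derivation of (8) is valid for every prime $q\equiv-1\pmod N$. We write $P_q$ and $Q_q$ for the corresponding polynomials. The roots of $P_q$ have modulus $\sqrt q$.

**Step 1: comparing poles.** *Let $\eta\in\{0,1/8\}$, and suppose that all simple zeros of $\Lambda(s,f)$ satisfy $|\operatorname{Re}\rho-k/2|\le1/2-\eta$. Let $q=Njl-1$ be prime, with $j,l\in\mathbb Z$. Then*
$$\sum_{\substack{\chi\bmod q\\\chi\ne\chi_0}}\chi(-j)G(\bar\chi)D(s,f\otimes\chi)-P_q(q^{k/2+1-s})D(s,f)\tag{11}$$
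*is holomorphic for $\operatorname{Re}s>\sigma:=k/2-\eta/3+\delta$.*

By (3), Phragmén–Lindelöf and Cauchy's estimate,
$$\Lambda'(\rho,f)\ll(1+|\gamma|)^{k/2-\eta/3+\varepsilon}e^{-\pi|\gamma|/2}.$$
So (4) and (5) give $Z_f(z)\ll y^{-\sigma-\varepsilon}$ for $|z|\asymp1$.

Let $M=N^{-1}W\tau_lW\tau_j=\left(\begin{smallmatrix}-1&-j\\Nl&q\end{smallmatrix}\right)$. Using the definition of $Z_f$ twice, we get
$$F|M=\omega F+Z_f|M-\omega Z_f|\tau_j.$$
Evaluate this at $w=M^{-1}(-j/q+iy)=iq^2y+O(y^2)$. As $y\to0$,
$$F(-j/q+iy)=\omega(q+Nlw)^kF(w)+O(y^{-\sigma-\varepsilon})=\omega q^kF(iq^2y)+O(y^{-\sigma-\varepsilon}).$$
The second equality uses $\sigma>(k-1)/2$ and the trivial bounds $F\ll y^{-(k+1)/2-\varepsilon}$ and $F'\ll y^{-(k+3)/2-\varepsilon}$. Taking Mellin transforms in $y$, we see that
$$\sum c_f(n)e(-jn/q)n^{-s}-\omega q^{k-2s}D(s,f)$$
is holomorphic for $\operatorname{Re}s>\sigma$.

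Now apply (8). The Dirichlet series of $U$ is holomorphic for $\operatorname{Re}s>(k-1)/2$, and $(q-1)\omega X^2-Q_q(X)=P_q(qX)$. This proves the claim.

**Step 2: the value $\eta=1/8$ is admissible.** Suppose that $\rho$ is a simple zero with $\beta:=\operatorname{Re}\rho-(k-1)/2>7/8$. There are no zeros on the edge of the critical strip [JS], so $\beta<1$ and $P_q(q^{k/2+1-\rho})\ne0$. Apply Step 1 with $\eta=0$ and $j=1$. It shows that every prime $q\equiv-1\pmod N$ has a primitive character $\chi$ with $L(\rho,f\otimes\chi)=0$. There are thus $\gg R/\log R$ such characters with prime conductor in $[R,2R]$.

The large sieve rules this out. Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Mellin inversion, a contour shift far to the left, and the functional equation give
$$\sum_na(n)\chi(n)n^{-\rho}\,\psi(n/R^{2+\varepsilon})=L(\rho,f\otimes\chi)+O(R^{-3})=O(R^{-3}).$$
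Multiply by the Dirichlet series of $1/L(s,f\otimes\chi)$, truncated to $n\le R^2$ and evaluated at $\rho$. This gives
$$1+\sum_{R^2<n\le2R^{4+\varepsilon}}e_n\chi(n)=O(R^{-1}),$$
where the $e_n\ll n^{-\beta+\varepsilon}$ do not depend on $\chi$.

The large sieve [IK, Theorem 7.13] bounds the sum of $|\sum_{x<n\le2x}e_n\chi(n)|^2$ over primitive $\chi$ of conductor at most $2R$ by $O\big((R^2+x)\sum_{x<n\le2x}|e_n|^2\big)$. Splitting dyadically, the number of our characters is
$$\ll R^\varepsilon\sum_{n\le2R^{4+\varepsilon}}n|e_n|^2\ll R^{8(1-\beta)+O(\varepsilon)}.$$
This is a contradiction, since $8(1-\beta)<1$. The same argument applies to $f^*$. By (1), $\eta=1/8$ is therefore admissible for both $f$ and $f^*$.

**Step 3: conclusion.** With $\eta=1/8$ we have $\sigma<k/2$. Recall that $n_Y$ counts the poles of
$$\Xi_Y(s)=\sum_\chi\chi(-1)G(\bar\chi)\,\Xi(s,f\otimes\chi).$$
The difference $\Xi-(2\pi)^{-s}\Gamma(s)D$ is holomorphic for $\operatorname{Re}s>0$. So Step 1, with $q=p$ and $j=1$, shows that every pole of $\Xi_Y$ in $\operatorname{Re}s\ge k/2$ is a simple zero of $\Lambda(s,f)$.

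By (1) and (2),
$$\Xi_Y(s)=\omega i^k(Np^2)^{k/2-s}\sum_\chi\chi(m)G(\bar\chi)\,\Xi(k-s,f^*\otimes\chi).$$
Step 1 for $f^*$, with $j=-m$ and $l=-1$, now gives the same conclusion in $\operatorname{Re}s\le k/2$. Hence $n_Y(T)\le N_f(T)\ll T^\delta$, contradicting (10). ∎
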